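# Two-Pion Exchange in the HAL QCD Potential at N⁴LO

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate in chiral effective field theory the long-range potential that the HAL QCD method assigns to a nucleon and a flavor-singlet hadron. Its spin-independent part is obtained in closed form through N⁴LO. Besides the football diagram and nucleon recoil, this order contains a term generated by pions in flight at the sink time. That term is absent from the scattering amplitude, contains no new constant, and is the same for all standard sink operators. For $J/\psi$–$N$ at 1 fm it is as large as the N³LO potential. We also obtain the leading Euclidean-time dependence and sum the leading recoil terms at large distance. The resummed tail decays at a rate below $2m_\pi$.

**Keywords:** Lattice QCD, Hadron-hadron interactions, Two-pion exchange potential

## 1. Introduction

A nucleon cannot exchange a single pion with a flavor-singlet hadron $X=\phi,\ J/\psi,\ \eta_c$. These systems therefore isolate two-pion exchange (TPE). Their potentials have been computed with the HAL QCD method [1] at $m_\pi=146.4$ MeV [2,3]. Hatsuda [4] found the tails consistent with $e^{-2m_\pi r}/r^2$, the asymptotic form of the N³LO potential of Tarrús Castellà and Krein [5]. He suggested that the N⁴LO football diagram is enhanced and deferred its calculation. Syamtomov [6] noted that the N³LO potential is steeper than the lattice result and, for small polarizabilities, much weaker. Wu et al. [7] treated the $J/\psi$–$N$ amplitude dispersively.

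The theoretical potentials in these works derive from the scattering amplitude. The lattice potential derives from an equal-time wave function and depends in general on the sink operators [8,9]. To our knowledge, its TPE tail has not been calculated.

In this article we carry out that calculation, using the chiral representation of lattice operators known from single-nucleon studies [10]. At threshold and large Euclidean time, the result is

$$
V_{\rm HAL}=V_0+V_F+V_R+V_S+O({\rm N^5LO}),\qquad V_S=\frac{\nabla^2h}{2\mu}. \tag{1}
$$

Here $\mu$ is the reduced mass and $V_0$ is the potential of Ref. [5]. The football and recoil terms $V_F$ and $V_R$, Eqs. (10) and (11), are counterparts of Kaiser's nucleon–nucleon results [11]. The main new results are the function $h$, Eq. (16), which completes the order, and the long-distance law, Eq. (19).

## 2. The HAL QCD Method in Chiral EFT

We write $m=m_\pi$ and $x=mr$, and denote the hadron masses by $M$ and $M_X$. The counting is that of Ref. [5]: $1/r\sim m\sim Q$, and all other scales are of order $\Lambda\sim1$ GeV. In particular, $X$ is assumed to have no relevant excitation at energies of order $m$. We average over spins and work in infinite volume.

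The local HAL QCD potential is

$$
V_{\rm HAL}(r,t)=\mathcal R^{-1}(-\partial_t-H_0)\mathcal R,\qquad H_0=-\frac{\nabla^2}{2\mu},
$$

where $\mathcal R(r,t)$ is the normalized four-point function with zero-momentum sources. The additional $\partial_t^2/\mu$ term of Ref. [1] does not contribute in the limits taken below.

### 2.1 Vertices and sink operators

In Euclidean space, $X$ couples to the pion operator [5]

$$
O=\tfrac12\mathcal B[\pi^a],\qquad
\mathcal B(F,G)=c_{d0}\,\partial_\tau F\,\partial_\tau G+c_{di}\nabla F\!\cdot\!\nabla G+c_mm^2FG, \tag{2}
$$

with $\mathcal B[F]=\mathcal B(F,F)$. A second insertion of $O$ costs $Q^3$ and a further pion loop costs $Q^2$. One insertion and one loop thus suffice through N⁴LO.

All local three-quark nucleon operators without derivatives have the same leading chiral representation, $e^{i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi/2f_\pi}N$. This remains true after smearing over a radius of order $1/\Lambda$ [10]. For the large components it gives

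$$
N_{\rm sink}\propto\Big[1-\frac{\boldsymbol\pi^2}{8f_\pi^2}+\dots\Big]N . \tag{3}
$$

The one-pion terms, including the first operator-dependent constants, are suppressed by $Q/\Lambda$. The operators $\bar c\Gamma c$ and $\bar s\gamma_is$ are chiral SU(2) singlets. Their pion couplings need two derivatives or a factor $m^2$, so they are smaller by $Q/\Lambda$ than $O$ integrated over a time $1/Q$.

### 2.2 Relation to the on-shell potential

Consider the Nambu–Bethe–Salpeter wave function $\psi$ with incoming relative momentum $\vec p$ and energy $E=p^2/2\mu$. Insert $O$ at a time $s$ before the sink, and a complete set of states between $O$ and $N_{\rm sink}$. To first order,

$$
\delta\psi(\vec p\,')=-\int_0^\infty\! ds\sum_n C_n\,e^{-[\Delta_n+(p'^2-p^2)/2\mu]s},\qquad
C_n=\frac{\langle0|N_{\rm sink}|n,\vec p\,'\rangle\langle n,\vec p\,'|O|N,\vec p\rangle}{\langle0|N_{\rm sink}|N,\vec p\rangle},
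$$

where $\Delta_n$ is the excitation energy.

The one-nucleon term has $\Delta_0=0$. Up to relative order $Q^2$, its coefficient is the on-shell potential $\tilde V(\vec q)$, with $\vec q=\vec p\,'-\vec p$. All other states have $\Delta_n\gtrsim m$, so their leading contribution can be computed with static hadrons. Hence

$$
\delta\psi=\frac{\tilde V(\vec q)}{E-p'^2/2\mu}+\tilde h(\vec q),\qquad \tilde h=-\sum_{n>0}\frac{C_n}{\Delta_n}.
$$

The HAL QCD kernel is defined by $(E-H_0)\psi=U\psi$. Multiplying by $E-p'^2/2\mu$ gives

$$
U=V-[H_0,h]=V+\frac{\nabla^2h}{2\mu}+\frac{\nabla h\cdot\nabla}{\mu}. \tag{4}
$$

Since $h\sim V/Q$, the extra terms are of relative order $Q/\mu$, the same as the football diagram. Only the leading $h$ is needed, and Eqs. (2) and (3) fix it. The tail is therefore independent of the choice among these sink operators through N⁴LO.

To this order Eq. (4) is a similarity transformation by $1+h$, so the full kernel $U$ gives the same phase shifts as $V$. Short-range forces enter the tail through the wave on which $U$ acts. At threshold $\psi\simeq1+a_0/r$, and for a scattering length $a_0\sim1/\Lambda$ the gradient term is of N⁵LO. This gives Eq. (1). For large $a_0$, the term $h'\psi'/(\mu\psi)$ must be kept.

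## 3. TPE between Nucleon and Flavor-Singlet Hadron

### 3.1 The on-shell potential

The pion propagator and its Fourier transform in time are

$$
D(r,s)=\frac{mK_1(m\sqrt{r^2+s^2})}{4\pi^2\sqrt{r^2+s^2}},\qquad
Y_\lambda(r)=\frac{e^{-r\sqrt{m^2+\lambda^2}}}{4\pi r},\qquad Y\equiv Y_0 .
$$

In the nucleon Breit frame the two pions carry frequencies $\pm\lambda$. For $r>0$, the scalar product of gradients acting on the two lines equals $u-\lambda^2$, where $u=\nabla^2/2-m^2$ acts on $Y_\lambda^2$. The vertex (2) then becomes

$$
\mathcal A=c_{di}u+c_mm^2+d\lambda^2,\qquad d=c_{d0}-c_{di}.
$$

As for two-photon exchange [12], contraction with the isoscalar $\pi N$ amplitude $\mathcal T$ gives

$$
V=\frac32\int\frac{d\lambda}{2\pi}\,\mathcal A\,\mathcal T\,Y_\lambda^2 . \tag{5}
$$

The prefactor counts three pion species and a symmetry factor $1/2$. From Appendix A,

$$
f_\pi^2\mathcal T=\frac{\pi g_A^2}{2}u\,\delta(\lambda)-2(c_3u+2c_1m^2+c_2\lambda^2)+\frac{g_A^2}{4M}\Big(\frac{u^2}{\lambda^2}-\nabla^2\Big). \tag{6}
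$$

Integrals containing $1/\lambda^2$ are Hadamard finite parts. The $1/M_X$ correction to $\mathcal A$ and its three-derivative terms are odd in $\lambda$. They drop out because $\mathcal T$ is even. The Weinberg–Tomozawa vertex drops out by isospin.

To evaluate Eq. (5), write $Y_\lambda^2$ as an integral of $e^{-wr}/(16\pi^2r)$ over $w>2\sqrt{m^2+\lambda^2}$. With $k=\sqrt{w^2/4-m^2}$,

$$
\int\frac{d\lambda}{2\pi}P(\lambda,\nabla^2)Y_\lambda^2=\frac1{32\pi^3r}\int_{2m}^\infty\! dw\,e^{-wr}\int_{-k}^k\! d\lambda\,P(\lambda,w^2). \tag{7}
$$

Set $z=k^2/m^2$, so that $u=m^2(1+2z)$ and $w^2=4m^2(1+z)$. If the inner integral is $(m/k)\,p(z)$, Eq. (7) equals $m^2\langle p\rangle/16\pi^3$. The bracket is linear, and the substitution $w=2m\cosh\chi$ gives

$$
\langle z^n\rangle=\frac{(2n-1)!!\,K_n(2x)}{x\,(2x)^n},\qquad \nabla^2\langle p\rangle=4m^2\langle(1+z)p\rangle, \tag{8}
$$

with $(-1)!!=1$. The inner integrals of $\lambda^{-2},1,\lambda^2,\lambda^4$ are $-2/k,\ 2k,\ 2k^3/3,\ 2k^5/5$. Define

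$$
a=c_{di}(1+2z)+c_m,\qquad \gamma=c_3(1+2z)+2c_1 .
$$

The three terms of Eq. (6) then yield

$$
V_0=\frac{3g_A^2}{8f_\pi^2}\mathcal B[\nabla_jY]
=\frac{3g_A^2e^{-2x}}{128\pi^2f_\pi^2r^6}\Big[c_{di}(6+12x+10x^2+4x^3+x^4)+c_mx^2(1+x)^2\Big], \tag{9}
$$

$$
V_F=-\frac{3m^7}{8\pi^3f_\pi^2}\Big\langle a\gamma z+\tfrac13(c_2a+d\gamma)z^2+\tfrac15c_2d\,z^3\Big\rangle, \tag{10}
$$

$$
V_R=-\frac{3g_A^2m^7}{64\pi^3f_\pi^2M}\Big\langle a(1+8z+8z^2)-\tfrac13d\,z(3+8z+8z^2)\Big\rangle . \tag{11}
$$

Equation (9) agrees with Ref. [5]. To check the other two, replace $X$ by a nucleon through $(c_{di},c_m,d)\to(2c_3,4c_1,2c_2)/f_\pi^2$. The spectral functions of $V_F$ and $2V_R$ then become those of the isoscalar central $c_i^2$ and $c_i/M$ potentials of Ref. [11].

### 3.2 Pions in flight at the sink

Take both hadrons static and measure time backward from the sink. Averaged over spin and isospin, two axial vertices give

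$$
\frac{g_A^2}{8f_\pi^2}\Big(\int_0^t ds\,\nabla_j\pi^a\Big)^2 .
$$

We contract this expression and the vertex (3) with $-\int ds\,O$. If the source operators are of the same type as the sink operators, then

$$
\ln\mathcal R(r,t)=-\frac{3g_A^2}{8f_\pi^2}\int_0^t\! ds\,\mathcal B[\nabla_j\Phi_t]+\frac{3}{4f_\pi^2}\int_0^t\! ds\,\mathcal B[D], \tag{12}
$$

where $\Phi_t(r,s)=\int_0^tds'\,D(r,s-s')$. The sink and the source each supply half of the last term.

At large $t$, $\ln\mathcal R\to-V_0t+2h$, with one $h$ from each end. Near the sink, $\Phi_\infty=Y-W$, where $W(r,s)=\int_s^\infty D\,ds'$. Using $Z\equiv\int_0^\infty W\,ds=K_0(x)/4\pi^2$, we find

$$
h=\frac{3g_A^2}{8f_\pi^2}\Big\{2\mathcal B(\nabla_jY,\nabla_jZ)-\int_0^\infty\! ds\,\mathcal B[\nabla_jW]\Big\}+\frac3{8f_\pi^2}\int_0^\infty\! ds\,\mathcal B[D]. \tag{13}
$$

This sink contribution does not depend on the source.

The odd extension of $W$ in $s$ has Fourier transform $(Y-Y_\lambda)/i\lambda$, and $\partial_sW=-D$ for $s>0$. Parseval's identity therefore gives

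$$
\begin{aligned}
\int_0^\infty\! ds\,\mathcal B[\nabla_jW]
&=\frac12\int\frac{d\lambda}{2\pi}\Big\{c_{d0}(\nabla Y_\lambda)^2+\frac{\mathcal B[\nabla_j(Y-Y_\lambda)]}{\lambda^2}\Big\}\\
&=\mathcal B(\nabla_jY,\nabla_jZ)+\frac12\int\frac{d\lambda}{2\pi}\,\mathcal A\,\frac{u-\lambda^2}{\lambda^2}\,Y_\lambda^2 .
\end{aligned}\tag{14}
$$

Only the $c_{di}$ and $c_m$ parts of $\mathcal B$ act on the time-independent functions on the right. The second line uses the finite parts $\int d\lambda/\lambda^2=0$ and $\int d\lambda\,Y_\lambda/(2\pi\lambda^2)=-Z$. The latter follows by partial integration. Thus

$$
h=\frac{3g_A^2}{8f_\pi^2}\mathcal B(\nabla_jY,\nabla_jZ)+\frac{3}{16f_\pi^2}\int\frac{d\lambda}{2\pi}\,\mathcal A\Big[1-g_A^2\frac{u-\lambda^2}{\lambda^2}\Big]Y_\lambda^2 . \tag{15}
$$

For radial functions,

$$
\mathcal B(\nabla_jY,\nabla_jZ)=c_{di}\Big(Y''Z''+\frac{2Y'Z'}{r^2}\Big)+c_mm^2Y'Z'.
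$$

Evaluating the remaining integral with Eq. (7), we obtain

$$
\boxed{\;h=\frac{3m^5}{128\pi^3f_\pi^2}\Big\{g_A^2H(x)+g_A^2\Big\langle a(1+3z)-d\,z\big(1+\tfrac53z\big)\Big\rangle+\Big\langle az+\tfrac13d\,z^2\Big\rangle\Big\}\;} \tag{16}
$$

with

$$
H=\frac{e^{-x}}{x^4}\Big\{c_{di}\big[x(2+2x+x^2)K_0(x)+(2+x)^2K_1(x)\big]+c_mx^2(1+x)K_1(x)\Big\}.
$$

The products $e^{-x}K_n(x)$ do not occur in the on-shell potential. Appendix B gives $\nabla^2H$ and a check of Eq. (16).

### 3.3 Euclidean-time dependence

At leading order, $V_{\rm HAL}(r,t)=-\partial_t\ln\mathcal R$ with $\ln\mathcal R$ from Eq. (12). Since $\ln\mathcal R(r,0)=0$, the mean time needed to build up the tail is

$$
\bar t(r)\equiv\int_0^\infty dt\Big[1-\frac{V_{\rm HAL}(r,t)}{V_0(r)}\Big]=\frac{2h(r)}{V_0(r)}. \tag{17}
$$

Let

$$
V_{\rm as}=\frac{3g_A^2m^4(c_{di}+c_m)}{128\pi^2f_\pi^2}\frac{e^{-2x}}{r^2}
$$

be the asymptotic form used in Refs. [2–4], and assume $c_{di}+c_m\neq0$. For $r\to\infty$ at fixed $t$, we have $D\to Y\sqrt{m/2\pi r}$ and $\Phi_t\to tD$. Equation (12) gives

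$$
V_{\rm HAL}(r,t)\to V_{\rm as}\,\frac{3m^2t^2-2/g_A^2}{2\pi x}. \tag{18}
$$

At fixed time the static tail therefore falls as $e^{-2mr}/r^3$.

### 3.4 Resummation at long distance

At large $x$, both $V_R/V_0$ and $V_S/V_0$ grow as $\sqrt x$. To sum such terms, we evaluate the triangle diagram for $x\to\infty$ with

$$
\eta=\frac{m\sqrt x}{M},\qquad \eta_X=\frac{m\sqrt x}{M_X},\qquad \theta=\frac t\ell
$$

held fixed, where $\ell=\sqrt{r/m}$. The football diagram and the vertex (3) are suppressed by powers of $x$ in this limit.

After the latest of the three vertices, both hadrons propagate freely. Therefore

$$
\delta\mathcal R(t)=-\int_0^tdt'\,e^{-H_0(t-t')}\mathcal V(t'),
$$

where $\mathcal V$ is the diagram with its latest vertex on the sink time slice. Applying $-\partial_t-H_0$ shows that $V_{\rm HAL}=\mathcal V$ to first order in $O$.

We represent the heavy propagators as path integrals, as in Feynman's treatment of the polaron [13]. With zero-momentum sources, the paths traced backward from the sink are Brownian motions. Their variances per direction are $s/M$ and $s/M_X$. For a displacement $\vec b$ and times of order $\ell$,

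$$
D(|\vec r+\vec b|,s)\to Y(r)\,\frac{n(s/\ell)}{\ell}\,e^{-m\hat r\cdot\vec b},\qquad n(\xi)=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}} .
$$

The omitted terms in the exponent, such as $ms^4/r^3$ and $mb^2/r$, are of order $1/x$. Each gradient gives a factor $m$, and time derivatives are smaller by $x^{-1/2}$.

At least one pion is in flight throughout $\mathcal V$. Paths on which the hadrons meet are therefore suppressed by $e^{-ms-\mu r^2/2s}\le e^{-r\sqrt{2\mu m}}$, which is negligible in this limit for any $t$.

Let $s_1,s_2$ be the times of the nucleon vertices and $s$ that of the $X$ vertex. The Gaussian average of the two displacement factors is

$$
\exp\Big\{\frac{m^2}{2M}\big[s_1+s_2+2\min(s_1,s_2)\big]+\frac{2m^2s}{M_X}\Big\}.
$$

Adding the cases $s=0$, $s_1=0$ and $s_2=0$ gives $V_{\rm HAL}\to V_{\rm as}S$, where

$$
\boxed{\;S=\int_0^\theta\!\! d\xi\!\int_0^\theta\!\! d\xi'\,n(\xi)\Big[n(\xi')\,e^{\frac\eta2[\xi+\xi'+2\min(\xi,\xi')]}+2\,n(\xi-\xi')\,e^{2\eta_X\xi+\frac\eta2\xi'}\Big].\;} \tag{19}
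$$

For static hadrons, $S=\frac12[{\rm erf}^2(\theta/\sqrt2)+{\rm erf}^2(\theta/2)]$. This tends to 1 at large $\theta$ and reproduces the $t^2$ term of Eq. (18) at small $\theta$.

For $\theta=\infty$, expansion of Eq. (19) gives

$$
S=1+\frac{\sqrt2\,\eta+(1+\sqrt2)\,\eta_X}{\sqrt\pi}+\dots \tag{20}
$$

The closed forms (11) and (16) give $V_R/V_0\to-\eta/\sqrt\pi$ and $V_S/V_0\to(1+\sqrt2)(\eta+\eta_X)/\sqrt\pi$. Their sum agrees with Eq. (20). This is an independent check, since the path integral uses neither Eq. (4) nor Eq. (6).

For $\theta=\infty$ and large $\eta,\eta_X$, Laplace's method applies. The exponent of the first term peaks at $\xi=\xi'=\eta$, with value $\eta^2$. That of the second peaks at $\xi=2\eta_X+\eta/2$ and $\xi'=\xi+\eta/2$, with value $\eta^2/4+\eta\eta_X+2\eta_X^2$. Both values are proportional to $r$. Through second order in the inverse masses, the decay rate is therefore

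$$
E_\infty=2m-m^3\max\Big\{\frac1{M^2},\ \frac1{4M^2}+\frac1{MM_X}+\frac2{M_X^2}\Big\}<2m . \tag{21}
$$

The on-shell potential behaves differently. Inserting the unexpanded pole term of Appendix A into Eq. (5), with $Y_\lambda^2\to Y^2e^{-\lambda^2\ell^2}$, gives

$$
V\to V_{\rm as}\,e^{\eta^2/4}\,{\rm erfc}(\eta/2).
$$

This falls as $e^{-2mr}/r^{5/2}$, reflecting the known threshold behavior of the triangle diagram [14]. The shift (21) thus belongs to the equal-time wave function and does not move the left-hand cut of the amplitude.

## 4. Signatures of TPE in the Lattice Potentials

Table 1 evaluates the closed forms for $J/\psi$–$N$. We use $m=146.4$ MeV, $M=954$ MeV, $M_X=3097$ MeV, $g_A=1.27$ and $f_\pi=92.4$ MeV. Following Ref. [5], we take

$$
(c_{d0},c_{di},c_m)=-\frac{4\pi^2\beta}{9}\,(1.163,\ 2.279,\ 3),
$$

where $\beta$ is the chromopolarizability. The $\pi N$ constants are the tree-level values $(c_1,c_2,c_3)=(-0.74,1.81,-3.61)\ {\rm GeV}^{-1}$ [15]. The higher-order values quoted in Ref. [4] would multiply the $V_F$ column by 1.5.

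**Table 1.** N⁴LO terms relative to $V_0$, and the build-up time (17). All entries are independent of $\beta$.

| $x$ | $r$ [fm] | $V_F/V_0$ | $V_R/V_0$ | $V_S/V_0$ | $V_{\rm HAL}/V_0$ | $\bar t$ [fm] |
|---|---|---|---|---|---|---|
| 0.75 | 1.01 | 2.39 | −0.72 | 1.05 | 3.72 | 0.74 |
| 1 | 1.35 | 1.82 | −0.56 | 0.83 | 3.09 | 0.98 |
| 1.5 | 2.02 | 1.26 | −0.40 | 0.64 | 2.50 | 1.41 |
| 2 | 2.70 | 0.99 | −0.34 | 0.58 | 2.23 | 1.81 |

**Strength.** The football diagram is enhanced, as anticipated in Ref. [4]. The sink term adds a further 35–39% to the on-shell N⁴LO potential.

Reference [3] fits the lattice tail by $-\alpha e^{-2x}/r^2$, with $\alpha\simeq22$ MeV fm². Matching this function at 1.01 and 1.35 fm requires $\beta=3.5$ and $7.2\ {\rm GeV}^{-3}$ at N³LO. With Eq. (1) the values are $0.9$ and $2.3\ {\rm GeV}^{-3}$. Both lie within the estimate $1.6\pm0.8\ {\rm GeV}^{-3}$ of Ref. [16]. This comparison uses the published fit function and is not a fit to the data.

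**Time.** The lattice potentials were taken at $t=1.0$–$1.2$ fm, which is comparable to $\bar t$. Saturation of the tail at these times should not be assumed. Those simulations use wall sources, for which Eqs. (12) and (17) indicate only the time scale.

**Shape.** The new terms do not remove the slope mismatch noted in Ref. [6]. From $x=0.75$ to $1.5$, the quantity $r^2e^{2x}|V|$ falls by a factor 4.8 at N³LO and 7.1 for Eq. (1). It is constant for the fit function.

The observed plateau of the spatial effective energy [4] is thus not the one-loop prediction at these distances. It also does not single out the two-pion threshold: a Yukawa potential of mass 445 MeV matches $e^{-2x}/r^2$ to about 3% over the fit window 0.9–1.8 fm.

Equation (21) gives limiting rates of 283 MeV for $\phi$–$N$ and 289 MeV for $J/\psi$–$N$ and $\eta_c$–$N$, compared with $2m=292.8$ MeV. These rates set in only beyond tens of fm.

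**Limitations.** The N⁴LO terms exceed $V_0$ throughout Table 1, so the table shows their size but is not a converged prediction. Near 1 fm, an explicit $\Delta$ and $\pi\pi$ rescattering [7] will matter. Terms of order $e^{-r\sqrt{2\mu m}}$ vanish to all orders in the expansion, but $\sqrt{2\mu m}$ is only 380–460 MeV here. For the $\phi$, the nearby $K\bar K$ threshold further restricts the use of Eq. (2).

## 5. TPE between Flavor-Singlet Hadrons

Equation (4) also applies when both hadrons are singlets. Let $\partial_I=(\partial_s,\nabla,m)$, with couplings $c_I=(c_{d0},c_{di},c_m)$ for one hadron and $c'_I$ for the other. The correlator of the two vertices is

$$
C(r,s)=\frac32\sum_{I,J}c_Ic'_J(\partial_I\partial_JD)^2 .
$$

In the static limit $\ln\mathcal R=2\int_0^tds\,(t-s)\,C$, so that

$$
V=-2\int_0^\infty\! ds\,C,\qquad h=-\int_0^\infty\! ds\,s\,C . \tag{22}
$$

The first expression is the known football potential [17]. It has no correction of relative order $Q$, because the corresponding vertex terms are odd in $\lambda$. The whole first correction to $V_{\rm HAL}$ is therefore $\nabla^2h/2\mu$. At large $x$, $C\propto e^{-s^2/\ell^2}$, and this correction becomes $(m/\mu)\sqrt{x/\pi}\;V$.

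## 6. Summary

We have derived the spin-independent TPE tail of the HAL QCD potential between a nucleon and a flavor-singlet hadron through N⁴LO. At large Euclidean time it equals the on-shell potential at N³LO. At N⁴LO it remains the same for all standard sink operators, but differs from the on-shell potential by the closed-form term $\nabla^2h/2\mu$. Operator-dependent constants can first enter at N⁵LO. A comparison with lattice data that includes the football diagram must include this term as well.

The form $e^{-2m_\pi r}/r^2$ with its N³LO coefficient requires $1\ll m_\pi r\ll(\mu/m_\pi)^2$ and $t\gg\sqrt{r/m_\pi}$. Equation (19) extends it to shorter times and larger distances.

## Appendix A. Pion-nucleon amplitude

The isoscalar pseudovector Born amplitudes at squared momentum transfer $w^2$ are [18]

$$
A^+=\frac{g_A^2M}{f_\pi^2},\qquad B^+=\frac{g_A^2M}{f_\pi^2}\frac{\nu}{\nu_B^2-\nu^2},\qquad \nu_B=\frac{u}{2M}.
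$$

In the Breit frame, the spin-non-flip combination is $A^++\nu B^+/(1-w^2/4M^2)$, with $\nu=i\lambda$. The overall normalization and this value of $\nu$ hold up to relative order $M^{-2}$. Hence

$$
\mathcal T_{\rm Born}=\frac{g_A^2M}{f_\pi^2}\Big[\frac{\nu_B^2}{\nu_B^2+\lambda^2}-\frac{w^2}{4M^2}\frac{\lambda^2}{\nu_B^2+\lambda^2}+\dots\Big].
$$

As a distribution in $\lambda$,

$$
\frac{\nu_B^2}{\nu_B^2+\lambda^2}=\pi\nu_B\delta(\lambda)+\frac{\nu_B^2}{\lambda^2}+O(\nu_B^3).
$$

Adding the second-order contact amplitude $[-4c_1m^2+2c_2\nu^2+c_3(2m^2-w^2)]/f_\pi^2$ gives Eq. (6).

## Appendix B. The function $h$

With $y=1/x$ and $K_n=K_n(x)$,

$$
\begin{aligned}
\nabla^2H=m^2ye^{-x}\Big\{&c_{di}(2+6y+19y^2+40y^3+40y^4)K_0\\
+\,&c_{di}(2+7y+22y^2+48y^3+80y^4+80y^5)K_1\\
+\,&c_m\big[(2+3y+3y^2)K_0+(2+4y+6y^2+6y^3)K_1\big]\Big\}.
\end{aligned}
$$

Together with Eq. (8), this makes $V_S$ explicit.

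For $m=0$, Eq. (13) can be integrated without finite parts. In that case $W=\arctan(r/s)/(4\pi^2r)$. In units of $1/(16\pi^3r^5)$,

$$
Y''Z''+\frac{2Y'Z'}{r^2}=4,\qquad \int_0^\infty\! ds\Big(W''^2+\frac{2W'^2}{r^2}\Big)=\frac98,\qquad \int_0^\infty\! ds\,D'^2=\frac58 .
$$

The $g_A^2$ part of $h$ is then

$$
\frac{3g_A^2\,(55c_{di}-5c_{d0})}{1024\pi^3f_\pi^2r^5},
$$

which is also the $x\to0$ limit of the $g_A^2$ part of Eq. (16).
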